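\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\hat}{\widehat}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{An elementary proof of the cube root rate for least squares\\ in the monotone single index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the regression model $E(Y|X)=\Psi_0(\alpha_0^TX)$, in which neither the index $\alpha_0\in\RR^d$ nor the monotone ridge function $\Psi_0$ is known. Balabdaoui, Durot and Jankowski proved that the least squares estimator of the regression function has $L_2$-error $O_p(n^{-1/3})$. We give a short, self-contained proof of their theorem that uses no entropy bound, no chaining and no preliminary rate. The squared loss is written as an integral over levels, each level gives a random walk with negative drift, and one stopping argument controls the maxima of these walks together. The proof also gives more than the original statement. For a sub-exponential response and an arbitrary distribution of $X$, the mean integrated squared error is at most a constant times $n^{-2/3}+d(\log n)^3/n$.
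\end{abstract}

\section{Introduction}

\subsection{The monotone single index model}

A generalized linear model describes the mean of a response $Y$ as a known monotone function of a linear combination of the covariates $X\in\RR^d$. If this function is left unspecified, one obtains the monotone single index model
\begin{equation}\label{eq:model}
E(Y|X)=g_0(X)\quad\text{almost surely},\qquad g_0(x)=\Psi_0(\alpha_0^Tx),
\end{equation}
where $\alpha_0$ lies on the unit sphere $\mc S_{d-1}$ and $\Psi_0$ is non-decreasing. The model can be fitted by least squares with no tuning parameter. When $\alpha_0$ is known, this is isotonic regression, whose $L_2$-error is of order $n^{-1/3}$ in the worst case; see \citet{zhang}.

The main theorem of \citet[Theorem 4.1]{bdj} states that the least squares estimator (LSE) of $g_0$ keeps this rate, with no logarithmic loss, when $\alpha_0$ is unknown and $Y$ is unbounded. Their proof starts from the bracketing entropy of monotone functions and a covering of the sphere. From these they derive entropy bounds for several further classes, in the $L_2$ and Bernstein norms, and then apply a chaining inequality and a general rate theorem from \citet{vw}. Since the available bound on the LSE is $O_p(\log n)$, this first gives an error of order $n^{-1/3}(\log n)^{5/3}$. A second pass, which requires a lower bound on the densities of the projections $\alpha^TX$, removes the logarithm.

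We know of no other proof of this theorem. \citet{bhl} use the same bracketing method for conditional distribution functions, where the responses are indicators and the second pass is not needed. \citet{kakade} and \citet{dai} analyze iterative algorithms for Lipschitz ridge functions, and their bounds contain logarithmic factors. \citet{bm} treat shape-restricted single index models through level sets, but with another estimator, a fixed design and the absolute loss.

\subsection{Contents of the paper}

We prove the theorem of \citet{bdj} in one pass, using nothing deeper than the inequalities of Markov and Jensen. Their assumptions on the distribution of $X$ turn out to be unnecessary.

Three ingredients are borrowed, and each is proved below in the form we need. The first is symmetrization with unequal weights; see \citet{wegkamp}, \citet{lrs} and especially \citet[Lemma 5]{zh}. The second is the representation of the squared loss as an integral over levels \citep{ehm}. Working level by level is also the idea behind the inverse process of \citet{groeneboom} and the bounds of \citet{baraud} for VC-major classes. The third is the polynomial bound on the number of orderings of $n$ points by linear forms \citep{cover}. \citet{bdj} use these orderings to characterize the LSE, and union bounds over orderings appear in unimodal regression and seriation \citep{bellec,fmr}.

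What we add is Lemma \ref{lem:max} and its application to a grid of levels. For one random walk, the lemma is the classical exponential maximal inequality of \citet{ville}. We apply the same stopping argument to many dependent walks at once, so that the union bound over orderings is paid for only once. We are not aware of an earlier use of this device in shape-constrained regression.

Section \ref{sec:lse} defines the estimator, Section \ref{sec:rate} states the result, and Section \ref{sec:proof} contains the proof.

\section{The least squares estimator and the orderings of the covariates}\label{sec:lse}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\ge2$, be independent copies of a pair $(X,Y)$ satisfying \eqref{eq:model}. Let $\mc G$ be the class of functions $x\mapsto\Psi(\alpha^Tx)$ with $\alpha\in\mc S_{d-1}$ and $\Psi:\RR\to\RR$ non-decreasing, and let $\mc G_K=\{g\in\mc G:\sup|g|\le K\}$. An LSE is any minimizer $\hat g_n$ of
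\[
g\mapsto\sum_{i=1}^n\{Y_i-g(X_i)\}^2
\]
over $\mc G$ whose values all lie between $\min_i\hat g_n(X_i)$ and $\max_i\hat g_n(X_i)$. The last condition only restricts extrapolation. It holds for the piecewise constant estimator of \citet{bdj}, which takes no values other than the fitted ones. The minimum is attained because the vectors $(g(X_i))_{i\le n}$, $g\in\mc G$, form a finite union of closed cones. Moreover,
\begin{equation}\label{eq:bounded}
\sup_x|\hat g_n(x)|\le Y^*:=\max_{1\le i\le n}|Y_i|,
\end{equation}
since otherwise truncating $\hat g_n$ at $\pm Y^*$ would strictly decrease the criterion.

The dimension enters our argument only through the following standard count, which is proved in Subsection \ref{sec:order}.

\begin{lemma}\label{lem:order}
For any $x_1,\dots,x_n\in\RR^d$, there is a set $\mc P$ of at most $n^{2d}$ permutations of $\{1,\dots,n\}$ such that every $g\in\mc G$ satisfies $g(x_{\pi(1)})\ge\dots\ge g(x_{\pi(n)})$ for some $\pi\in\mc P$.
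\end{lemma}

\section{Rate of convergence for the regression function}\label{sec:rate}

Write $\QQ$ for the distribution of $X$, and $D^2(g,g_0)=\int(g-g_0)^2\,d\QQ$. Besides \eqref{eq:model}, we make one assumption.
\begin{itemize}
\item[(B).] There is a constant $b>0$ such that $E(e^{|Y|/b}\,|\,X)\le2$ almost surely.
\end{itemize}

\begin{theorem}\label{theo:main}
There is a universal constant $C$ such that, under {\rm(B)}, every LSE satisfies
\[
E\,D^2(\hat g_n,g_0)\le Cb^2\left(n^{-2/3}+\frac{d(\log n)^3}{n}\right).
\]
\end{theorem}

If $\hat g_n$ is not selected measurably, $E$ is to be read as outer expectation.

\citet{bdj} work under four assumptions: the support of $X$ is bounded and convex (A1); $g_0$ is bounded on it (A2); there are $a_0,M>0$ such that
\begin{equation}\label{eq:A3}
E(|Y|^s\,|\,X)\le a_0\,s!\,M^{s-2}\quad\text{for all integers }s\ge2
\end{equation}
(A3); and the projections $\alpha^TX$ have densities bounded above and away from zero on their supports, uniformly in $\alpha$ (A4). Their Theorem 4.1 is therefore contained in the next statement.

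\begin{cor}\label{cor:bdj}
If \eqref{eq:A3} holds, and in particular under {\rm(A1)--(A4)}, then
\[
\left(\int(\hat g_n-g_0)^2\,d\QQ\right)^{1/2}=O_p(n^{-1/3}).
\]
\end{cor}

\begin{proof}
Take $b=2\max(M,\sqrt{2a_0})$. Since $E(|Y|\,|\,X)\le\sqrt{2a_0}$, expanding the exponential gives $E(e^{|Y|/b}\,|\,X)\le1+\sqrt{2a_0}/b+2a_0/b^2<2$. Now apply Theorem \ref{theo:main} and Markov's inequality.
\end{proof}

\begin{rem}\leavevmode
\begin{itemize}
\item The covariates may be unbounded, and some or all of their components may be discrete. This gives the rate that \citet[Section 4]{bdj} conjectured for mixed covariates.
\item The logarithmic factors in their Remark 4.2, which concerns designs violating (A4), can be dropped. One such design is the uniform distribution on a square, whose projection on a diagonal has a triangular density.
\item The leading term does not depend on $d$, so for fixed $b$ the rate is unchanged as long as $d=O(n^{1/3}/(\log n)^3)$.
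\end{itemize}
\end{rem}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{The main steps}

Dividing $Y$ by $b$, we assume from now on that $b=1$. Jensen's inequality gives $|g_0(X)|\le\log2$ almost surely, so after truncating $\Psi_0$ we may assume that $|g_0|\le1$ everywhere. Set $K=4\log n$, so that $K>2$, and
\[
f_g(x,y)=\{y-g(x)\}^2-\{y-g_0(x)\}^2=2\int_{g_0(x)}^{g(x)}(t-y)\,dt .
\]
Let $\xi,\xi_1,\dots,\xi_n$ be independent of each other and of everything else, each equal to $1$ or $-2$ with probability $1/2$. The first lemma reduces the problem to the sample points.

\begin{lemma}\label{lem:sym}
We have $\displaystyle nE\,D^2(\hat g_n,g_0)\le64+2E\sup_{g\in\mc G_K}\sum_{i=1}^n\xi_if_g(X_i,Y_i)$.
\end{lemma}

At a given level $t$, the points with $g_0(X_i)\le t<g(X_i)$ contribute terms $\xi_i(t-Y_i)$ to this sum. When the points are listed by decreasing value of $g$, these terms form an initial stretch of a random walk. Since $E\xi=-1/2$, the walk has a negative drift, which the second lemma quantifies.

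\begin{lemma}\label{lem:mgf}
If $B\ge2$, $|t|\le B$ and $0\le s\le1/(4B)$, then
\[
\log E\big(e^{s\xi(t-Y)}\,\big|\,X\big)\le-\frac s2\{t-g_0(X)\}+16B^2s^2 .
\]
\end{lemma}

The walks at different levels are built from the same observations, so they are dependent. The third lemma bounds the sum of their maxima nonetheless. Its point is that $\log N$ is added to the number $m$ of walks and not multiplied by it.

\begin{lemma}\label{lem:max}
Let $V_i=(V_{i,1},\dots,V_{i,m})$, $1\le i\le n$, be independent random vectors, and let $c\ge0$ be such that
\begin{equation}\label{eq:subsets}
\log E\exp\Big(\sum_{j\in J}V_{i,j}\Big)\le c\qquad\text{for all $i$ and all }J\subset\{1,\dots,m\}.
\end{equation}
Then, for any set $\mc P$ of $N\ge1$ permutations of $\{1,\dots,n\}$,
\[
E\max_{\pi\in\mc P}\ \sum_{j=1}^m\ \max_{0\le k\le n}\sum_{i=1}^kV_{\pi(i),j}\ \le\ 2(m+nc+\log N).
\]
\end{lemma}

We shall apply Lemma \ref{lem:max} to about $n^{1/3}$ equally spaced levels in $[-2,2]$. Above level $2$ the drift is strong enough to treat each level separately, and this is why the unboundedness of $\hat g_n$ affects only the remainder term. The lemmas are proved in Subsections \ref{sec:order}--\ref{sec:max}, and the theorem in Subsection \ref{sec:end}.

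\subsection{Proof of Lemma \ref{lem:order}}\label{sec:order}

The hyperplanes $\{\beta:\beta^Tx_i=\beta^Tx_j\}$, for $x_i\ne x_j$, cut $\RR^d$ into open cells. Sort the indices by decreasing value of $\beta^Tx_i$, listing equal points by index. The resulting permutation is the same for all $\beta$ in a cell, and we let $\mc P$ be the set of these permutations. Given $g=\Psi(\alpha^T\cdot)$, choose $\beta$ in a cell, so close to $\alpha$ that $\alpha^Tx_i>\alpha^Tx_j$ implies $\beta^Tx_i>\beta^Tx_j$. Then $i$ precedes $j$ whenever $g(x_i)>g(x_j)$, as required.

Let $a(L,d)$ be the largest number of cells formed by at most $L$ hyperplanes in $\RR^d$. A new hyperplane adds one cell for each piece into which the earlier ones cut it. Hence $a(L,d)\le a(L-1,d)+a(L-1,d-1)$, with $a(0,d)=a(L,0)=1$, and $a(L,d)\le(L+1)^d$ by induction. Here $L+1\le n^2$. \qed

\subsection{Proof of Lemma \ref{lem:sym}}

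On $\{Y^*>K\}$, \eqref{eq:bounded} gives $D(\hat g_n,g_0)\le2Y^*$. Since $y^2\le8e^{y/2}\le8e^{y}/n^2$ for $y>K$,
\[
nE\big[D^2(\hat g_n,g_0)\II_{\{Y^*>K\}}\big]\le4n^2E\big[Y^2\II_{\{|Y|>K\}}\big]\le64 .
\]
Write $W_i=(X_i,Y_i)$. Let $W_1',\dots,W_n'$ be an independent copy of the sample, and let $E'$ denote integration over this copy. We have $E'f_g(W_i')=D^2(g,g_0)$ for $g\in\mc G_K$ by \eqref{eq:model}, and $\sum_if_{\hat g_n}(W_i)\le0$ by definition of the LSE. Therefore
\begin{equation}\label{eq:ghost}
nD^2(\hat g_n,g_0)\II_{\{Y^*\le K\}}\le E'\sup_{g\in\mc G_K}\sum_{i=1}^n\{f_g(W_i')-2f_g(W_i)\},
\end{equation}
as one sees by taking $g=\hat g_n$ if $Y^*\le K$ and $g=g_0$ otherwise. Exchanging $W_i$ and $W_i'$ whenever $\xi_i=1$ does not change the distribution of the supremum. It turns the $i$th summand into $\xi_if_g(W_i)+(-1-\xi_i)f_g(W_i')$, and $-1-\xi_i$ has the same distribution as $\xi_i$. The expectation of the right-hand side of \eqref{eq:ghost} is thus at most $2E\sup_{g\in\mc G_K}\sum_i\xi_if_g(W_i)$.

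These suprema, and those below, are measurable. Each is the supremum of a continuous function of finitely many values of $g$, so it is unchanged if $\alpha$ is restricted to a countable dense set and $\Psi$ to step functions with finitely many rational jump points and rational values. \qed

\subsection{Proof of Lemma \ref{lem:mgf}}

The variable $R=\xi(t-Y)/(4B)$ satisfies $|R|\le1/2+|Y|/4$, so $E(e^{|R|}\,|\,X)\le e^{1/2}2^{1/4}<2$ by Jensen's inequality. For $0\le\rho\le1$, the exponential series gives $e^{\rho R}\le1+\rho R+\rho^2(e^{|R|}-1)$. Hence $\log E(e^{\rho R}\,|\,X)\le\rho E(R\,|\,X)+\rho^2$. Take $\rho=4Bs$. \qed

\subsection{Proof of Lemma \ref{lem:max}}\label{sec:max}

Fix $\pi$, and put $S_j(k)=\sum_{i\le k}V_{\pi(i),j}$ and $S_j^*=\max_{0\le k\le n}S_j(k)$. Given $z\in\RR^m$, let $\tau_j$ be the first $k\in\{0,\dots,n\}$ such that $S_j(k)>z_j$, with $\tau_j=n$ if there is none. Then
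\[
\sum_{j=1}^mS_j(\tau_j)=\sum_{i=1}^n\sum_{j\in J_i}V_{\pi(i),j},\qquad\text{where }J_i=\{j:\tau_j\ge i\}.
\]
The set $J_i$ is determined by $V_{\pi(1)},\dots,V_{\pi(i-1)}$. By successive conditioning and \eqref{eq:subsets}, it follows that $E\exp\{\sum_jS_j(\tau_j)\}\le e^{nc}$. If $S_j^*>z_j$, then $S_j(\tau_j)\ge z_j^+=\max(z_j,0)$; for $z_j<0$ this holds because $\tau_j=0$. Markov's inequality now gives
\[
P(S_1^*>z_1,\dots,S_m^*>z_m)\le\exp\Big(nc-\sum_{j=1}^mz_j^+\Big).
\]
Multiply by $\prod_j\frac12e^{z_j/2}$ and integrate over $z\in\RR^m$. By Fubini's theorem,
\[
E\exp\Big(\frac12\sum_{j=1}^mS_j^*\Big)\le e^{nc}\Big(\int_\RR\frac12e^{-|v|/2}\,dv\Big)^m=2^me^{nc}.
\]
Let $\Lambda$ be the maximum of $\sum_jS_j^*$ over $\pi\in\mc P$. Summing the last bound over $\pi$ and using Jensen's inequality, we obtain $e^{E\Lambda/2}\le Ee^{\Lambda/2}\le N2^me^{nc}$. The lemma follows on taking logarithms. \qed

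\subsection{Proof of Theorem \ref{theo:main}}\label{sec:end}

Separating the cases $g(x)\ge g_0(x)$ and $g(x)<g_0(x)$, we can write
\[
f_g(x,y)=2\int(t-y)\II_{\{g_0(x)\le t<g(x)\}}\,dt+2\int(t+y)\II_{\{-g_0(x)\le t<-g(x)\}}\,dt .
\]
Put $U_i(t)=\xi_i(t-Y_i)\II_{\{g_0(X_i)\le t\}}$. Lemma \ref{lem:sym} then gives
\begin{equation}\label{eq:T}
nE\,D^2(\hat g_n,g_0)\le64+4ET+4ET^-,\qquad T=\sup_{g\in\mc G_K}\int_{-2}^K\ \sum_{i:\,g(X_i)>t}U_i(t)\,dt,
\end{equation}
where $T^-$ is defined like $T$, with $(-Y_i,-g_0,-g)$ in place of $(Y_i,g_0,g)$. We have $-\mc G_K=\mc G_K$, as is seen by replacing $\alpha$ with $-\alpha$ and $\Psi(z)$ with $-\Psi(-z)$. Thus $T^-$ is the variable $T$ for the pair $(X,-Y)$, which satisfies the same assumptions, and it suffices to bound $ET$.

We argue conditionally on $X_1,\dots,X_n$, and write $E_X$ for the conditional expectation. The pairs $(\xi_i,Y_i)$ remain independent. Let $\mc P$ be given by Lemma \ref{lem:order}, let $N\le n^{2d}$ be its cardinality, and set
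\[
Z_\pi(t)=\max_{0\le k\le n}\sum_{i=1}^kU_{\pi(i)}(t).
\]
For each $g$ there is one $\pi\in\mc P$ such that all the sets $\{i:g(X_i)>t\}$ have the form $\{\pi(1),\dots,\pi(k)\}$ with $0\le k\le n$. Hence
\begin{equation}\label{eq:split}
T\le\max_{\pi\in\mc P}\int_{-2}^2Z_\pi(t)\,dt+\int_2^K\max_{\pi\in\mc P}Z_\pi(t)\,dt .
\end{equation}

\medskip\noindent\emph{Levels in $[-2,2]$.}
Let $m=\lceil n^{1/3}\rceil$, $h=4/m$ and $\lambda=h/512$. For $u\in[0,h]$, consider the levels $t_j=-2+u+(j-1)h$, $1\le j\le m$, and put $V_{i,j}=\lambda U_i(t_j)$. We claim that \eqref{eq:subsets} holds with $c=m^{-2}$.

Fix $i$ and $J$, and let $r$ be the number of $j\in J$ with $t_j\ge g_0(X_i)$. The other $j$ contribute zero, so we may assume that $r\ge1$. The $r$ levels are at least $h$ apart, so their average $\bar t$ satisfies $\bar t-g_0(X_i)\ge(r-1)h/2$. Moreover, $\sum_{j\in J}V_{i,j}=r\lambda\,\xi_i(\bar t-Y_i)$. Lemma \ref{lem:mgf}, with $B=2$ and $s=r\lambda\le1/128$, gives
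\[
\log E_X\exp\Big(\sum_{j\in J}V_{i,j}\Big)\le-\frac{r(r-1)\lambda h}{4}+64r^2\lambda^2=64\lambda^2\,r(2-r)\le64\lambda^2\le m^{-2},
\]
which is the claim. Since $nc\le m$, Lemma \ref{lem:max} yields $E_X\max_\pi\sum_jZ_\pi(t_j)\le2\lambda^{-1}(2m+\log N)$ for every $u$. As $\int_{-2}^2Z_\pi(t)\,dt=\int_0^h\sum_jZ_\pi(t_j)\,du$, we conclude that
\begin{equation}\label{eq:inner}
E_X\max_{\pi\in\mc P}\int_{-2}^2Z_\pi(t)\,dt\le1024\,(2m+\log N).
\end{equation}

\medskip\noindent\emph{Levels in $[2,K]$.}
For $t\ge2$ we have $t-g_0(X_i)\ge t/2$. Lemma \ref{lem:mgf}, with $B=t$ and $s=1/(64t)$, gives $\log E_Xe^{sU_i(t)}\le-st/4+16t^2s^2=0$. Lemma \ref{lem:max}, applied to a single walk with $c=0$, then shows that $E_X\max_\pi Z_\pi(t)\le128\,t\,(1+\log N)$. Therefore
\begin{equation}\label{eq:outer}
E_X\int_2^K\max_{\pi\in\mc P}Z_\pi(t)\,dt\le64K^2(1+\log N).
\end{equation}

\medskip
Finally, $m\le2n^{1/3}$, $\log N\le2d\log n$ and $K=4\log n$. Combining \eqref{eq:T}--\eqref{eq:outer}, we obtain $nE\,D^2(\hat g_n,g_0)\le C\{n^{1/3}+d(\log n)^3\}$ for a universal constant $C$. \qed

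\end{document}
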